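\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\that}{\widehat\theta}

\begin{document}
\title[Testing Point Processes without Laws of Large Numbers]
{Goodness-of-Fit Testing for Point Processes without Laws of Large Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a conditional intensity has been fitted to a single path of a point process. We describe a correction of the fit, computed in one randomized pass through the data in reverse time, that is the \emph{exact} conditional intensity under a nearby probability measure. The total variation distance to that measure is an explicit function of the estimation error alone. This identity holds in finite samples, in any dimension, and however covariates and censoring respond to the past. It restores the random time change theorem for smooth parametric models without stationarity, ergodicity, identifiability, or a deterministic limit for the Fisher information. For exponential Hawkes processes, for example, the resulting tests are distribution-free uniformly across the subcritical, critical and supercritical regimes. We also determine the price of this generality. We find the sharp bound on the local power of tests whose asymptotic level is unaffected by the stopping rule, and we show that our tests attain it. For stationary processes and for independent individuals, the bound is the classical power envelope.\\[2mm]
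\noindent\textbf{Keywords:} Conditional intensity; goodness-of-fit testing; non-ergodic models; random time change; time reversal; power envelope.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since the work of \cite{aalen}, event data in medicine, demography, seismology and finance have been modeled through conditional intensities. Much of the appeal of this framework lies in what it leaves unspecified. Covariates, treatments and censoring may depend on the observed past in any way, and the likelihood and the martingale structure remain the same.

When the intensity is fully specified, model checking is just as general. By the theorem of \cite{meyer} and \cite{papangelou}, running the process on the clock of its integrated intensity produces a standard Poisson process, with no assumption on the dynamics. This is the basis of the residual analysis of \cite{ogata}. When parameters are estimated, the theorem no longer applies, and tests that ignore this have the wrong level.

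The known distribution-free remedies give up much of that generality. In large populations one may use the innovation transformation of \cite{khm81}, as in \cite{abgk} and \cite{sun}, or the unitary transformations of \cite{khm20} and \cite{ckl}. These require the normalized intensity and score to have deterministic limits. For long observation periods, \cite{bcl} assume stationarity and ergodicity. In each case a law of large numbers allows the design to be treated as non-random. No such law need hold for self-exciting processes at criticality, for self-correcting processes \citep{ovj}, or in adaptively run studies.

In this paper, we show that the law of large numbers can be dispensed with. We perturb the fitted intensity by Gaussian noise and then move backward from the end of the observation period, raising the intensity at each observed event and lowering it at simulated ``decoy'' events. Our main result, Theorem~\ref{thm:main}, states that the outcome is exactly the forward conditional intensity of the observed process in an enlarged filtration, under a measure at total variation distance
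\[
\E\big[2\Phi(\|D\|/2)-1\big]
\]
from the true one. Here $\Phi$ is the standard normal distribution function and $\|D\|$ is the error of the fitted log-intensity in a Hilbert norm chosen by the statistician. Time changes, martingale residuals and every test derived from them can then be used as if the null hypothesis were simple.

We draw two kinds of consequences. The first concerns level. For a smooth model with a compact parameter set, the error vanishes at a polynomial rate, uniformly over parameters and designs, with no identifiability or information condition (Theorem~\ref{thm:smooth}). The second concerns power. A test whose asymptotic level is unaffected by the stopping rule cannot distinguish a constant parameter from one that drifts slowly in time (Theorem~\ref{thm:bound}). Our tests lose nothing else (Theorem~\ref{thm:attain}). Together, these two theorems identify the part of the local power of earlier methods that depends on a law of large numbers.

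Several ideas from the literature enter the construction. The mechanism is that of the output theorem of \cite{burke}; see also \cite{kelly}. In reverse time the observed events act as arrivals to a queue and the decoys as departures, and reversal exchanges their rates. The recursion itself resembles contrastive divergence \citep{hinton}. Randomizing an estimator to remove its effect goes back to \cite{durbin}. Total variation guarantees for goodness-of-fit tests were obtained by \cite{bj} and \cite{bbbj}, who resample the data given a noisy estimator or posterior draws. Under feedback, such resampling requires a model for the covariates and the censoring, whereas we use only the intensities along the observed path. \cite{rb} control the estimation effect by testing on a vanishing fraction of the sample, which sacrifices local power. The forward recursion in Lemma~\ref{lem:iso} is of the type used for online debiasing by \cite{dmst} and \cite{kdlmw}, and the proof of Theorem~\ref{thm:bound} is an asymptotic version of the fork-convexity argument of \cite{rrlk}.

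Section~\ref{sec:point} fixes notation and describes the difficulty. Section~\ref{sec:back} presents the transformation and the main identity. Section~\ref{sec:gof} applies it to composite hypotheses, Section~\ref{sec:power} studies power, and Section~\ref{sec:ex} gives examples. Proofs and technical details are collected in two appendices.

\section{Point Processes, Martingales, and Fitted Intensities}\label{sec:point}

Let $N$ be a simple point process on $(0,T]$ with finitely many event times $T_1<T_2<\cdots$, defined on $(\Omega,\F,\PP)$ and adapted to a filtration $(\F_t)$. The filtration may carry covariates, censoring and other processes. We assume that $N$ has \emph{intensity} $\lambda$, that is, $\lambda\ge0$ is predictable, $\Lambda(t)=\int_0^t\lambda\,\dd s$ is finite, and $N-\Lambda$ is a local martingale. Integrals without limits extend over $[0,T]$. We write
\[
\|\PP-\QQ\|=\sup_A|\PP(A)-\QQ(A)|,\qquad
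\dist^2(\lambda_1,\lambda_2)=\int\big(\sqrt{\lambda_1}-\sqrt{\lambda_2}\big)^2\dd t .
\]
We will use three classical facts; see Chapters II and VI of \cite{bremaud} and Chapter II of \cite{abgk}.

\begin{thm}\label{thm:classical}
\emph{(i)} The points $\Lambda(T_i)$, continued beyond $\Lambda(T)$ by an independent standard Poisson process, form a standard Poisson process on $[0,\infty)$.

\emph{(ii)} Let $\mu\ge0$ be predictable with $\int\mu\lambda\,\dd t<\infty$. Then
\[
\EE_t(\mu)=\prod_{T_i\le t}\mu(T_i)\,\exp\Big\{-\int_0^t(\mu-1)\lambda\,\dd s\Big\}
\]
is a supermartingale. If $\E\,\EE_T(\mu)=1$, as is the case when $\mu$ and $\Lambda(T)$ are bounded, then $N$ has intensity $\mu\lambda$ under $\EE_T(\mu)\,\dd\PP$.

\emph{(iii)} For predictable $w$ and $y,v>0$,
\[
\PP\Big(\sup_t\Big|\int_0^tw\,\dd(N-\Lambda)\Big|>y,\ \int w^2\lambda\,\dd t\le v\Big)\le v/y^2 .
\]
\end{thm}

The null hypothesis is that $\lambda=\lambda_{\theta_0}$ for some $\theta_0\in\Theta$, where
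\begin{equation}\label{eq:model}
\lambda_\theta(t)=Y(t)\exp\ell_\theta(t),
\end{equation}
and $Y\ge0$ and $\ell_\theta$ are observable predictable processes. The log-likelihood is $L(\theta)=\sum_i\ell_\theta(T_i)-\int\lambda_\theta\,\dd t$, and $\that$ denotes an estimator.

To see the difficulty, consider the self-correcting model
\begin{equation}\label{eq:selfcorr}
\lambda_\theta(t)=n\exp\big\{\theta_1+\theta_2t+\theta_3n^{-1/2}[N(t-)-nt]\big\},\qquad 0\le t\le1,
\end{equation}
at $\theta_0=0$. The score $\dot\ell_{\theta_0}(t)$ converges to $(1,t,W(t))^\top$, where $W$ is the Brownian limit of the compensated process itself. Estimation therefore projects $W$ along a direction that is a function of $W$. The limiting residual process is not a projected Brownian motion of the kind that the transformations cited above are designed for. We will instead look for an identity that holds before any limit is taken.

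\section{A Backward Transformation}\label{sec:back}

\subsection{Preliminaries}
Let $\HH$ be a Euclidean space or the space of square summable sequences. Choose an observable predictable $\HH$-valued process $x$ with $\sup_t\|x_t\|<\infty$ a.s., and define the random kernel
\[
c(s,t)=\ip{x_s}{x_t}.
\]
Let $Z=(Z^{(j)})$ have i.i.d.\ standard normal coordinates, independent of $\F$. We define $\ip{Z}{x}$ as the upper limit of the partial sums of $\sum_jZ^{(j)}x^{(j)}$. Given $\F$, the process $\xi(t)=\ip{Z}{x_t}$ is centered Gaussian with covariance $c$.

By a \emph{fitted intensity} we mean an observable process $\widehat\lambda$ of the form
\begin{equation}\label{eq:fit}
\widehat\lambda(t)=\lambda(t)\exp\ip{D}{x_t},\qquad t\in[0,T],
\end{equation}
for some $\HH$-valued random variable $D$ on $(\Omega,\F)$. The error $D$ is unknown and may depend on the whole sample in any way. The smallest possible $\|D\|$ is the norm of $\log(\widehat\lambda/\lambda)$ in the reproducing kernel Hilbert space of $c$.

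\subsection{Transformation}
We define a process $\rho$ and a point process $N'$ of decoys by
\begin{equation}\label{eq:rho}
\rho(t)=\widehat\lambda(t)\exp\Big\{\xi(t)-\tfrac12c(t,t)+\int_{[t,T]}c(t,s)\,\dd(N-N')(s)\Big\},
\end{equation}
where $N'$ is simulated from $T$ down to $0$ at rate $\rho$. Explicitly, put $S_0=T$, and given decoys $S_1>\cdots>S_k$ let
\[
\rho_k(t)=\widehat\lambda(t)\exp\Big\{\xi(t)-\tfrac12c(t,t)+\sum_{T_i\ge t}c(t,T_i)-\sum_{j=1}^kc(t,S_j)\Big\}.
\]
With fresh standard exponential variables $e_1,e_2,\ldots$, the next decoy $S_{k+1}$ is the largest $t>0$ with $\int_t^{S_k}\rho_k\,\dd s\ge e_{k+1}$. If there is no such $t$, the construction stops. We continue to write $\PP$ for the probability on the extended space.

\begin{lem}\label{lem:finite}
Almost surely, $N'(T)<\infty$ and $\int\rho\,\dd t<\infty$.
\end{lem}

Although $\rho(t)$ is computed from the future of $N$, it is an intensity in the usual forward sense. This is the main result of the paper.

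\begin{thm}\label{thm:main}
For every fitted intensity \eqref{eq:fit}, there are a probability measure $\QQ$, equal to $\PP$ on $\F$, and a filtration $\G_t\supset\F_t$ with the following properties.
\begin{itemize}
\item[(i)] Under $\QQ$, the process $N$ has intensity $\rho$ with respect to $(\G_t)$.
\item[(ii)] $\|\PP-\QQ\|=\E[2\Phi(\|D\|/2)-1]\le\E\min\{1,\|D\|/\sqrt{2\pi}\}$.
\item[(iii)] Under $\QQ$ and given $\F_t$, the variable $\rho(t)$ is distributed as $\lambda(t)$ times a lognormal factor with parameters $-c(t,t)/2$ and $c(t,t)$. In particular,
\[
\E_\QQ\dist^2(\rho,\lambda)\le\tfrac14\,\E\int c(t,t)\lambda(t)\,\dd t .
\]
\end{itemize}
\end{thm}

Parts (ii) and (iii) describe the trade-off in the choice of $c$. A larger kernel hides the estimation error better, and a smaller one keeps $\rho$ closer to $\lambda$.

\begin{rem}\label{rem:marks}
Theorem~\ref{thm:main} also holds for multivariate and marked processes, with intensity $\lambda(t,y)$ relative to a measure $\nu$ on the marks. One lets $x$ depend on $(t,y)$, gives marks to the decoys, and replaces $\dd t$ by $\dd t\,\nu(\dd y)$ in the statement and the proof.
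\end{rem}

\subsection{Target process}
Let $\Pi$ consist of the points $\int_0^{T_i}\rho\,\dd t$, continued beyond $\int\rho\,\dd t$ by an independent standard Poisson process. Applying Theorem~\ref{thm:classical}(i) under $\QQ$ gives a time change theorem for fitted intensities.

\begin{cor}\label{cor:time}
The total variation distance between the law of $\Pi$ and that of a standard Poisson process on $[0,\infty)$ is at most $\|\PP-\QQ\|$.
\end{cor}

Thus the level of every test applied to $\Pi$ differs from its nominal value by at most $\|\PP-\QQ\|$. No continuity of the test statistic is needed. Since $\G_t\supset\F_t$, the same bound applies to martingale tests based on $\int f\,(\dd N-\rho\,\dd t)$ with any predictable weight $f$.

\section{Goodness-of-Fit Testing}\label{sec:gof}

We now choose kernels for the model \eqref{eq:model}. Throughout this section the null hypothesis holds.

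\subsection{Log-linear models}
Suppose that $\ell_\theta(t)=\ip{\theta}{z_t}$, where $\theta\in\HH$ and $z$ is predictable with $\sup_t\|z_t\|<\infty$ a.s. This covers \eqref{eq:selfcorr} and Gompertz hazards. By Remark~\ref{rem:marks}, it also covers Cox models whose log-baseline hazard lies in a Sobolev space of order greater than $1/2$. Take $x=\sigma z$ with $\sigma>0$ and $\widehat\lambda=\lambda_{\that}$, so that $D=(\that-\theta_0)/\sigma$.

\begin{cor}\label{cor:loglin}
For every estimator $\that$ and every predictable design $(Y,z)$,
\[
\|\PP-\QQ\|\le\E\min\big\{1,\|\that-\theta_0\|/(\sigma\sqrt{2\pi})\big\}.
\]
\end{cor}

Any consistent estimator, at any rate, therefore gives asymptotically Poisson residuals if $\sigma\to0$ slowly enough. In this case \eqref{eq:rho} reads
\[
\rho(t)=\lambda_{\vartheta_t}(t)\,e^{-\sigma^2\|z_t\|^2/2},\qquad
\vartheta_t=\that+\sigma Z+\sigma^2\int_{[t,T]}z\,\dd(N-N').
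\]
This is a stochastic gradient recursion with constant step, run backward in time. The reason it works is that the law $\mathcal N(\theta_0,\sigma^2I)$ is exactly invariant for the recursion, whatever the design.

\subsection{Smooth models}
Because the kernel may be random, it can adapt to the information that the sample actually contains. This removes the need for consistency.

\medskip
\textbf{A1.} The set $\Theta\subset\mathbb R^m$ is compact and convex with non-empty interior, and $\ell_\theta(t)=\ip{\psi(\theta)}{z_t}$ wherever $Y(t)>0$. Here $z$ is a predictable sequence-valued process with $\|z_t\|\le1$ and $\sum_{j>J}(z^{(j)}_t)^2\le\delta_J$ for constants $\delta_J$, and for some $B\ge1$,
\[
\|\psi(\theta)-\psi(\theta')\|\le B\,|\theta-\theta'|/\operatorname{diam}\Theta .
\]

\medskip
This is only a smoothness condition. In Appendix B we verify it, with $\delta_J=J^{-2p}$, whenever $\ell_\theta(t)$ has $m(p+1)+1$ bounded derivatives in $\theta$. For $a>0$, define
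\begin{equation}\label{eq:selfnorm}
V_t=I+\sum_{T_i<t}z_{T_i}z_{T_i}^\top,\qquad c(s,t)=a\,\ip{z_s}{V_{s\vee t}^{-1}z_t}.
\end{equation}

\begin{thm}\label{thm:smooth}
Assume A1, let $n\ge\max\{1,\E N(T)\}$, and let $\that$ be a maximum likelihood estimator. Then Theorem~\ref{thm:main} applies to $\widehat\lambda=\lambda_{\that}$ and the kernel \eqref{eq:selfnorm}. For every $\theta_0\in\Theta$ and $J\ge1$,
\begin{align*}
\|\PP-\QQ\|&\le3\sqrt{mB(B+\log n)/a},\\
\E_\QQ\dist^2(\rho,\lambda_{\that})&\le a\,[J\log(1+n)+n\delta_J]+12m(B+\log n).
\end{align*}
\end{thm}

Suppose, for instance, that the $\theta$-derivatives of $\ell_\theta$ of each order are bounded by $n^{o(1)}$. Taking $a=n^\epsilon$, $J=\lceil n^\epsilon\rceil$ and $p\ge1/(2\epsilon)$ gives
\begin{equation}\label{eq:rates}
\|\PP-\QQ\|\le n^{-\epsilon/2+o(1)},\qquad\E_\QQ\dist^2(\rho,\lambda_{\that})\le n^{2\epsilon+o(1)} .
\end{equation}
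The second quantity is small compared with the scale $n$ of the integrated intensity. The parameter may be unidentified or on the boundary, and the information may be random or singular.

\subsection{Linearized models}\label{sec:lin}
For optimal power, the correction should act only along the score. We achieve this by linearizing the model at a randomized estimate.

\medskip
\textbf{A2.} There are an open ball $\Theta_0\subset\Theta\subset\mathbb R^m$ centered at $\theta_0$ and constants $M\ge1$, $n\ge2$ such that $\theta\mapsto\ell_\theta(t)$ is twice continuously differentiable on $\Theta_0$, $|\dot\ell_\theta(t)|+\|\ddot\ell_\theta(t)\|\le M$ on $\Theta_0\times[0,T]$, and $\Lambda(T)\le nM$.

\medskip
Draw $Z^*\sim\mathcal N(0,I_m)$ independently of everything else. Put $\theta^*=\that+\sigma Z^*$ and $\alpha^*=\dot\ell_{\theta^*}$, and compute \eqref{eq:rho} with
\begin{equation}\label{eq:lin}
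\widehat\lambda(t)=\lambda_{\theta^*}(t)\exp\{(\that-\theta^*)^\top\alpha^*(t)\},\qquad x_t=\sigma\alpha^*(t).
\end{equation}
If these quantities are undefined, set $\rho=0$.

\begin{thm}\label{thm:lin}
Under A2, there are a measure $\QQ$ and a filtration $\G_t\supset\F_t\vee\sigma(\theta^*)$ under which $N$ has intensity $\rho$, and
\[
\|\PP-\QQ\|\le\E\min\{1,|\that-\theta_0|/\sigma\}+mM^{3/2}\sigma^2\sqrt n+\PP(\theta_0+\sigma Z^*\notin\Theta_0).
\]
\end{thm}

For bounded $M$, any estimator with error $o_P(n^{-1/4})$ thus suffices, whether or not it has a limit law.

\begin{rem}\label{rem:trunc}
If the bounds in A2 hold only with probability $1-\delta$, they can be enforced by multiplying $Y$ and $\dd N$ by the predictable indicator that they hold at time $t$. This changes the law of $(N,\rho)$ by at most $\delta$ in total variation.
\end{rem}

\section{Power Analysis}\label{sec:power}

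We now let $n\to\infty$ with $T$, $\theta_0$ and $\Theta_0$ fixed, and assume A2 with $M=n^{o(1)}$. The model and the filtration may depend on $n$. Write $\alpha=\dot\ell_{\theta_0}$. For $k\in\mathbb R^m$, let $\PP_k$ be the measure with intensity $\lambda_{\theta_0+k/\sqrt n}$. For a predictable process $\gamma$ with $|\gamma|\le M$, let $\PP^\gamma$ be the measure with intensity $\lambda e^{\gamma/\sqrt n}$. Both are defined from $\PP$ by Theorem~\ref{thm:classical}(ii). The alternative $\gamma$ may depend on the history of the process.

The next assumption serves only to give the power a deterministic limit. The level of our tests does not depend on it.

\medskip
\textbf{A3.} There is a deterministic integrable matrix function $\Gamma$ such that, for each $t$,
\[
\frac1n\int_0^t\begin{pmatrix}\alpha\alpha^\top&\alpha\gamma\\ \gamma\alpha^\top&\gamma^2\end{pmatrix}\lambda\,\dd s
\stackrel{P}{\to}\int_0^t\begin{pmatrix}\Gamma_{\alpha\alpha}&\Gamma_{\alpha\gamma}\\ \Gamma_{\gamma\alpha}&\Gamma_{\gamma\gamma}\end{pmatrix}\dd s ,
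\]
and there is a continuous $h:[0,T]\to\mathbb R^m$ with $\Gamma_{\alpha\alpha}h=\Gamma_{\alpha\gamma}$ a.e.

\medskip
Projecting $\gamma$ on the score \emph{separately at each time} leaves the residual and the information
\[
f^*=\gamma-h^\top\alpha,\qquad d^2=\int\big(\Gamma_{\gamma\gamma}-h^\top\Gamma_{\alpha\alpha}h\big)\,\dd t .
\]

\subsection{An upper bound}
Let $\phi_t$ be the $\F_t$-measurable probability with which a procedure rejects when observation ends at time $t$. We say that the procedure has \emph{stable level} $q\in(0,1)$ if
\[
\E_k\,\phi_{\tau_n}\to q
\]
for every $k\in\mathbb R^m$, every $t\in(0,T)$, and every sequence of stopping times $\tau_n$ with values in $\{t,T\}$. This asks only that the test remain asymptotically distribution-free when the study may be ended at one interim analysis, by a rule that the statistician does not know. The procedure may use full knowledge of the model and of $\gamma$.

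\begin{thm}\label{thm:bound}
Under A2 and A3, every procedure with stable level $q$ satisfies
\[
\limsup_{n\to\infty}\E^\gamma\phi_T\le\Phi\big(\Phi^{-1}(q)+d\big).
\]
\end{thm}

The theorem concerns tests with exact asymptotic level and makes no claim about conservative tests. If $h$ is constant, the bound is the classical envelope for testing with the nuisance parameter $\theta$.

\subsection{Attaining the bound}
We use the construction of Section~\ref{sec:lin} under the following condition.

\medskip
\textbf{A4.} We have $\sqrt n\,\sigma\to\infty$, $\sigma\le n^{-1/4-\epsilon}$ for some $\epsilon>0$, and $\that-\theta_0=o_P(\sigma)$.

\medskip
Choose a predictable weight $f$ with $|f|\le n^{o(1)}$ and a number $v$ bounded away from zero. Both may depend on $\theta^*$. Let $\tau$ be the first time at which $\int_0^tf^2\rho\,\dd s=nv$, or $T$ if there is none. With an independent standard normal variable $\zeta$, define
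\[
U=\frac1{\sqrt{nv}}\int_0^\tau f\,(\dd N-\rho\,\dd t)+\Big(1-\frac1{nv}\int_0^\tau f^2\rho\,\dd t\Big)^{1/2}\zeta ,
\]
and reject when $U>\Phi^{-1}(1-q)$. Under A3, the quantity
\[
\varepsilon_n=\sup_t\Big|\frac1n\int_0^tf^*\alpha\lambda\,\dd s\Big|
\]
tends to zero in probability.

\begin{thm}\label{thm:attain}
Assume A2 and A4.
\begin{itemize}
\item[(i)] Under $\PP$, the statistic $U$ converges in law to $\mathcal N(0,1)$.
\item[(ii)] If A3 holds and an estimator satisfying A4 is available at each $t\in(0,T]$, then the test has stable level $q$.
\item[(iii)] Suppose that A3 holds with $d>0$, that $\sigma\le n^{-1/3-\epsilon}$, and that under $\PP$
\[
n\sigma^2\varepsilon_n\stackrel{P}{\to}0,\qquad v\stackrel{P}{\to}d^2,\qquad\frac1n\int(f-f^*)^2\lambda\,\dd t\stackrel{P}{\to}0 .
\]
Then the power under $\PP^\gamma$ converges to $\Phi(\Phi^{-1}(q)+d)$.
\end{itemize}
\end{thm}

For a $\sqrt n$-consistent estimator, the conditions on $\sigma$ hold whenever $\sqrt n\,\sigma\to\infty$ slowly enough. If $\varepsilon_n=O_P(n^{-1/3})$, they hold for $\sigma=n^{-\kappa}$ with any $\kappa\in(1/3,1/2)$.

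The proof rests on an isometry that plays the role of the unitary operator in \cite{ckl}. It is computed path by path and preserves predictability.

\begin{lem}\label{lem:iso}
In Theorem~\ref{thm:main}, let $D=0$, $\HH=\mathbb R^m$ and $|x_t|\le\eta\le1$, and let $\Lambda(T)$ be bounded. For bounded predictable $f$, define $b$ and $u=b^\top x$ by the linear equation $b_t=\int_0^t(f-u)\,x\lambda\,\dd s$. Then
\begin{align}
\int f^2\lambda\,\dd t&=\int(f-u)^2\lambda\,\dd t+\int u^2\lambda\,\dd t+|b_T|^2,\label{eq:iso}\\
\int f\,(\dd N-\rho\,\dd t)&=\int(f-u)\,\dd(N-\Lambda)+\int u\,(\dd N'-\rho\,\dd t)-Z^\top b_T-R,\label{eq:rep}
\end{align}
where $\E|R|\le\eta^2\big(\E\Lambda(T)\,\E\int f^2\lambda\,\dd t\big)^{1/2}$. Moreover, with $A_t=\int_0^tfx\lambda\,\dd s$,
\begin{equation}\label{eq:energy}
\int u^2\lambda\,\dd t+|b_T|^2\le4\sup_t|A_t|\,\Big(\int f^2\lambda\,\dd t\int|x|^2\lambda\,\dd t\Big)^{1/2}.
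\end{equation}
\end{lem}

\subsection{Non-local alternatives}\label{sec:nonlocal}
The observable quantity $\Delta=\dist(\rho,\lambda_{\that})$ controls how much of a discrepancy the correction can absorb. For any data and any $|w|\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:guard}
\sup_t\Big|\int_0^tw\,(\rho-\lambda_{\that})\,\dd s\Big|\le\Delta^2+2\Delta\Big(\int\lambda_{\that}\,\dd t\Big)^{1/2}.
\end{equation}
Fix $\epsilon\in(0,1/4)$ and a predictable $w$. Let the test also reject when
\[
\Delta>\sigma n^{1/2+\epsilon}\qquad\text{or}\qquad\sup_t\Big|\int_0^tw\,(\dd N-\rho\,\dd s)\Big|>n^{1/2+\epsilon}.
\]
Under A2 and A4 these events have vanishing null probability, as we check in Appendix A, so Theorem~\ref{thm:attain} is unaffected. By \eqref{eq:guard}, the enlarged test is consistent against every sequence of alternatives under which $\int\lambda_{\that}\,\dd t=O_P(n)$ and
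\[
\frac1{\sigma n^{1+\epsilon}}\sup_t\Big|\int_0^tw\,(\dd N-\lambda_{\that}\,\dd s)\Big|\stackrel{P}{\to}\infty .
\]
With $\sigma=n^{-1/2+\epsilon}$, it detects relative discrepancies larger than $n^{-1/2+2\epsilon}$, including those caused by parameter drift. The same device can be combined with \eqref{eq:rates}.

\section{Examples}\label{sec:ex}

\subsection{Hawkes processes through criticality}
Consider the model
\[
\lambda_\theta(t)=\mathbf 1_{\{N(t-)<n\}}\Big(\theta_1+\theta_2\theta_3\sum_{T_i<t}e^{-\theta_3(t-T_i)}\Big),
\]
observed until the $n$-th event or until an arbitrary time $T=T_n$, whichever comes first. Let $\Theta$ be any compact box in $(0,\infty)^3$. The branching ratio $\theta_2$ may be below, equal to, or above one. Appendix B shows that the derivatives of $\ell_\theta$ of order at most $k$ are $O(\log^kn)$. Hence \eqref{eq:rates} holds uniformly in $\theta_0\in\Theta$ and in $T$. One set of Poisson tables serves all three regimes, and the statistician need not know which regime applies.

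\subsection{Stationary processes}
Let a stationary ergodic process be observed on $[0,nT]$, and rescale time to $[0,T]$. Suppose that A2 holds, if necessary after the truncation of Remark~\ref{rem:trunc}, and that $(\alpha,\gamma)$ is a stationary functional of the past with $\E[(|\alpha|^2+\gamma^2)\lambda]<\infty$. The ergodic theorem gives A3 with constant $\Gamma$ and $h$. Theorem~\ref{thm:attain} then yields the classical envelope against each such alternative, so the freedom from ergodicity assumptions costs no power when they happen to hold.

\subsection{Survival models}
In the large-population setting of \cite{ckl}, the processes $\lambda/n$ and $\alpha$ have deterministic limits. Suppose that $\gamma$ does too, that the limits are continuous, and that the limit of $\alpha$ does not vanish. Then $\Gamma(t)$ has rank at most one and $d=0$. By Theorem~\ref{thm:bound}, no test with stable level has non-trivial power against these alternatives at the exact scale $n^{-1/2}$. Tests that do have such power, as those of \cite{ckl} may, cannot remain distribution-free under adaptive stopping. Slightly larger alternatives are detected as in Section~\ref{sec:nonlocal}.

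If the individuals are known to be i.i.d., this loss can be avoided. We lay their histories end to end, giving each an interval of length $T/n$, and apply our procedure to the resulting process. For bounded hazards and scores, A3 holds with constant $\Gamma$, and $\varepsilon_n=O_P(n^{-1/2})$ by Kolmogorov's maximal inequality. The classical envelope is again attained, and the censoring distribution need not be estimated.

\medskip
All of our procedures are randomized. The total variation bounds are worst cases over all tests and decay slowly. For example, Theorem~\ref{thm:lin} gives $O(n^{-1/6})$ for $\sigma=n^{-1/3}$, bounded $M$, and $\E|\that-\theta_0|=O(n^{-1/2})$. We have not studied the choice of $\sigma$ or $a$ in small samples.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A: Proofs}

\subsection*{Proof of Lemma~\ref{lem:finite}}
Put $\widetilde\lambda(t)=\widehat\lambda(t)\exp\sum_{T_i\ge t}c(t,T_i)$. This process is integrable, because $c$ and $\ip Dx$ are bounded on each path. Since $\E[\int\rho_0\,\dd t\mid\F]=\int\widetilde\lambda\,\dd t$, the process $\rho_0$ is a.s.\ integrable, and hence so is every $\rho_k$.

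Given $(\F,Z)$, the density of the first $k$ decoys at $s_1>\cdots>s_k$ is at most
\[
\prod_{j=1}^k\rho_{j-1}(s_j)=\prod_{j=1}^k\widetilde\lambda(s_j)\cdot\exp\Big\{\ip{Z}{y}-\tfrac12\|y\|^2\Big\},\qquad y=\sum_{j=1}^kx_{s_j}.
\]
The last factor has mean one. Therefore $\PP(N'(T)\ge k\mid\F)\le(\int\widetilde\lambda\,\dd t)^k/k!$, which tends to zero. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}
In Steps 1--3 we assume $D=0$ and take $\QQ=\PP$.

\emph{Step 1: a change of variables.} Define
\[
Z_t=Z+\int_{(t,T]}x\,\dd(N-N'),\qquad\mu(t)=\exp\big\{\ip{Z_{t-}}{x_t}-\tfrac12\|x_t\|^2\big\},
\]
so that $\rho=\mu\lambda$. Let $\G_t=\F_t\vee\sigma(Z_0,\,N'(s):s\le t)$. Since $Z_{t-}=Z_0-\int_{(0,t)}x\,\dd(N-N')$, the process $\mu$ is a $(\G_t)$-predictable function of $(\omega,Z_0,N')$.

Let $\mathbb M$ be the following reference law for this triple. The point $\omega$ has law $\PP$, the vector $Z_0$ is standard Gaussian and independent of $\omega$, and given both, $N'$ is Poisson with intensity $\lambda(\omega,\cdot)$. We claim that the actual law of $(\omega,Z_0,N')$ is
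\begin{equation}\label{eq:density}
\EE_T(\mu)\,\dd\mathbb M .
\end{equation}

Given $(\omega,Z)$, the decoy configuration $s_1>\cdots>s_k$ has Lebesgue density
\begin{equation}\label{eq:decoy}
\prod_{j=1}^k\rho_{j-1}(s_j)\,\exp\Big\{-\int\rho\,\dd t\Big\}.
\end{equation}
By Lemma~\ref{lem:finite}, these densities have total mass one. Fix $\omega$ and a configuration disjoint from $\{T_i\}$. List all events and decoys as $t_1<\cdots<t_K$, with signs $\varsigma_i=1$ for events and $\varsigma_i=-1$ for decoys. Then $Z_0=Z+y$ with $y=\sum_i\varsigma_ix_{t_i}$. By the Cameron--Martin formula, changing variables from $Z$ to $Z_0$ multiplies \eqref{eq:decoy} by $\exp\{\ip{Z_0}{y}-\|y\|^2/2\}$. Since $Z_{t_i-}=Z_0-\sum_{l<i}\varsigma_lx_{t_l}$,
\[
\ip{Z_0}{y}-\tfrac12\|y\|^2=\sum_{i=1}^K\Big[\varsigma_i\ip{Z_{t_i-}}{x_{t_i}}-\tfrac12\|x_{t_i}\|^2\Big].
\]
The term of an event $t_i$ is $\log\mu(t_i)$. At a decoy $s_j$ we have $Z_{s_j-}=Z_{s_j}-x_{s_j}$, so its term is
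\[
-\ip{Z_{s_j}}{x_{s_j}}+\tfrac12\|x_{s_j}\|^2=-\log\frac{\rho_{j-1}(s_j)}{\lambda(s_j)} .
\]
The density in the new variables is therefore
\[
\prod_j\lambda(s_j)\prod_i\mu(T_i)\,e^{-\int\rho\,\dd t}=\Big(\prod_j\lambda(s_j)\,e^{-\Lambda(T)}\Big)\,\EE_T(\mu).
\]
The factor in parentheses is the Poisson density of $N'$ under $\mathbb M$. This proves \eqref{eq:density}.

\emph{Step 2: the intensity.} Under $\mathbb M$, the conditional law of $(Z_0,N'|_{[0,t]})$ given $\F$ is $\F_t$-measurable. Hence every $(\F_t)$-martingale is a $(\G_t)$-martingale, and $N$ has $(\G_t)$-intensity $\lambda$. We also have $\int\mu\lambda\,\dd t<\infty$ almost surely under $\mathbb M$, because $\mu(t)$ is a mean-one lognormal function of $Z_0$ times a factor that is bounded given $(\omega,N')$. By \eqref{eq:density}, $\EE_T(\mu)$ has mean one under $\mathbb M$. Theorem~\ref{thm:classical}(ii) now shows that $N$ has $(\G_t)$-intensity $\mu\lambda=\rho$ under the actual law.

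\emph{Step 3: the law of $\rho(t)$.} Repeat Step 1 on the interval $(t,T]$. The triple $(\omega,Z_t,N'|_{(t,T]})$ has a density with respect to a reference law under which $Z_t$ is standard Gaussian and independent of $\F$. This density is the terminal value of a supermartingale that equals one at time $t$, and it has mean one. Its conditional expectation given $\F_t\vee\sigma(Z_t)$ is therefore one. It follows that
\begin{equation}\label{eq:indep}
Z_t\text{ is standard Gaussian and independent of }\F_t .
\end{equation}
For fixed $t$ we have $Z_{t-}=Z_t$ a.s., which gives the lognormal law in (iii). Consequently
\[
\E\big[(\sqrt{\rho(t)}-\sqrt{\lambda(t)})^2\,\big|\,\F_t\big]=2\lambda(t)\big(1-e^{-c(t,t)/8}\big)\le\tfrac14c(t,t)\lambda(t).
\]

\emph{Step 4: general $D$.} By \eqref{eq:fit}, $\widehat\lambda e^{\xi}=\lambda\exp\ip{Z+D}{x}$. Hence $(\rho,N')$ is the result of the construction for $D=0$, with $Z$ replaced by $Z+D$. Define
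\[
\dd\QQ=\exp\{-\ip ZD-\tfrac12\|D\|^2\}\,\dd\PP .
\]
Then $\QQ=\PP$ on $\F$. Under $\QQ$, the vector $Z+D$ is standard Gaussian and independent of $\F$, and the $e_j$ remain independent exponential variables. Steps 1--3 give (i) and (iii). Given $\F$, the two measures differ by a Gaussian shift of length $\|D\|$, so their distance is $2\Phi(\|D\|/2)-1$. Averaging over $\F$ gives (ii). \qed

\subsection*{Proof of Theorem~\ref{thm:smooth}}
Put $w_t=V_t^{-1}z_t$ and $\Psi=\psi(\that)-\psi(\theta_0)$. In the direct sum of two sequence spaces, define
\[
x_t=\sqrt a\,\Big(w_t,\ \big(\ip{z_{T_i}}{w_t}\mathbf 1_{\{T_i<t\}}\big)_i\Big),\qquad
D=\frac1{\sqrt a}\Big(\Psi,\ \big(\ip{z_{T_i}}{\Psi}\big)_i\Big).
\]
The process $x$ is predictable. For $s\le t$ we have $\ip{x_s}{x_t}=a\ip{w_s}{V_sw_t}=a\ip{z_s}{w_t}$, which is \eqref{eq:selfnorm}, and in particular $\|x_t\|^2\le a$. Also $\ip D{x_t}=\ip\Psi{V_tw_t}=\ip\Psi{z_t}$, so \eqref{eq:fit} holds. Write $g_\theta(t)=\ip{\psi(\theta)-\psi(\theta_0)}{z_t}$, so that $|g_\theta|\le B$ and
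\begin{equation}\label{eq:Dnorm}
a\|D\|^2\le B^2+\sum_ig_{\that}(T_i)^2 .
\end{equation}

To bound this sum we use the midpoint device familiar from \cite{vdg}. Let $K_\theta=\EE_T((1+e^{g_\theta})/2)$ and $K'_\theta=\EE_T(e^{g_\theta/2})$. Both have mean at most one, and direct calculation gives
\begin{equation}\label{eq:mid}
\begin{split}
\log K_\theta&=\tfrac12[L(\theta)-L(\theta_0)]+\sum_i\log\cosh\big(g_\theta(T_i)/2\big),\\
\log K'_\theta&=\tfrac12[L(\theta)-L(\theta_0)]+\tfrac12\dist^2(\lambda_\theta,\lambda).
\end{split}
\end{equation}
Let $\delta=e^{-2B}/n$. The set $(1-\delta)\that+\delta\Theta$ occupies a fraction $\delta^m$ of $\Theta$, and on it $|g_\theta-g_{\that}|\le\delta B$. Hence the average $\overline K$ of $K_\theta$ over $\Theta$ satisfies
\[
\log\overline K\ge m\log\delta+\log K_{\that}-\delta B\,\big(N(T)+e^B\Lambda(T)/2\big).
\]
Since $\E\log\overline K\le0$ and $\E\Lambda(T)=\E N(T)\le n$, we obtain
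\begin{equation}\label{eq:Kbound}
\E\log K_{\that}\le m(2B+\log n)+1 .
\end{equation}
The same argument gives the same bound for $K'_{\that}$.

Integrating $\tanh y\ge y/(1+y)$ gives $\log\cosh y\ge y^2/(2+2y)$ for $y\ge0$. Thus $g^2\le12B\log\cosh(g/2)$ for $|g|\le B$. As $L(\that)\ge L(\theta_0)$, equations \eqref{eq:Dnorm}--\eqref{eq:Kbound} yield $a\,\E\|D\|^2\le37mB(B+\log n)$. The first assertion follows from Theorem~\ref{thm:main}(ii).

For the second, we use the determinant argument of \cite{laiwei}. Let $G$ be the Gram matrix of the vectors $z_{T_i}$. Each $y_i=\ip{z_{T_i}}{V_{T_i}^{-1}z_{T_i}}$ lies in $[0,1]$, and $\prod_i(1+y_i)=\det(I+G)$. Write $G=G_1+G_2$, where $G_1$ uses the first $J$ coordinates. Then
\begin{align*}
\sum_iy_i\le2\log\det(I+G)&\le2\log\det(I+G_1)+2\operatorname{tr}G_2\\
&\le2J\log(1+N(T))+2N(T)\delta_J .
\end{align*}
Since $\E\int c(t,t)\lambda\,\dd t=a\,\E\sum_iy_i$, Theorem~\ref{thm:main}(iii) and Jensen's inequality give
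\[
\E_\QQ\dist^2(\rho,\lambda)\le\tfrac a2\,[J\log(1+n)+n\delta_J].
\]
By \eqref{eq:mid} and the bound for $K'_{\that}$, we have $\E\dist^2(\lambda_{\that},\lambda)\le2m(2B+\log n)+2$. The triangle inequality completes the proof. \qed

\subsection*{Proof of Theorem~\ref{thm:lin}}
Put $D=(\that-\theta_0)/\sigma$ and $\overline Z=Z+D$. Shift both $Z$ and $Z^*$ as in Step 4 above. This gives a measure $\PP'$, equal to $\PP$ on $\F$, under which $\overline Z$ and $(\theta^*-\theta_0)/\sigma$ are independent standard normal vectors, independent of $\F$. The shift has length $\sqrt2|D|$, so $\|\PP-\PP'\|\le\E\min\{1,|D|\}$. Let $\PP''$ be $\PP'$ conditioned on $\theta^*\in\Theta_0$. This step accounts for the last term of the bound.

Under $\PP''$, the process $N$ has intensity $\lambda$ in the filtration $\F^*_t=\F_t\vee\sigma(\theta^*)$. Define the $(\F_t^*)$-predictable process
\begin{equation}\label{eq:tangent}
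\lambda^\circ=\lambda_{\theta^*}\exp\{(\theta_0-\theta^*)^\top\alpha^*\}=\lambda e^{-r}.
\end{equation}
By Taylor's theorem, $|r|\le\bar r:=M|\theta^*-\theta_0|^2/2$. Let $\dd\QQ=\EE_T(e^{-r})\,\dd\PP''$. Under $\QQ$, the process $N$ has intensity $\lambda^\circ$, and $\overline Z$ is still standard normal and independent of $\F\vee\sigma(\theta^*)$. By \eqref{eq:lin}, $\widehat\lambda e^\xi=\lambda^\circ\exp(\overline Z^\top x)$. Hence Theorem~\ref{thm:main} applies under $\QQ$ with zero error, and shows that $\rho$ is the intensity of $N$ in an enlargement of $(\F^*_t)$.

Given $\theta^*$, the Kullback--Leibler divergence of $\PP''$ from $\QQ$ is the expectation of $\int(r+e^{-r}-1)\lambda\,\dd t$. If $\bar r\le1$, this is at most $\bar r^2nM$. By Pinsker's inequality, the conditional total variation distance is then at most $\bar r\sqrt{nM/2}$. The same bound is trivial if $\bar r>1$. Finally, the mean of $\bar r$ under $\PP''$ is at most $mM\sigma^2/2$. \qed

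\subsection*{Proof of Theorem~\ref{thm:bound}}
We first record the local expansion. For predictable $g$ with $|g|\le n^{o(1)}$, expanding the exponential gives
\begin{equation}\label{eq:lan}
\log\EE_T(e^{g/\sqrt n})=\frac1{\sqrt n}\int g\,\dd(N-\Lambda)-\frac1{2n}\int g^2\lambda\,\dd t+o(1).
\end{equation}
Extend the definition of $\PP_k$ to step functions $k$, equal to $k_j$ on $(t_{j-1},t_j]$, where $0=t_0<\cdots<t_l=T$. The density of $\PP_k$ has the form \eqref{eq:lan} with $g=k^\top\alpha+O(M/\sqrt n)$. By A3, the martingale central limit theorem, and Le Cam's lemmas \citep[Ch.~6]{vdv}, all of the sequences $\PP_k$ and $\PP^\gamma$ are mutually contiguous. Moreover, under $\PP_k$,
\begin{equation}\label{eq:lr}
\log\frac{\dd\PP^\gamma}{\dd\PP_k}\stackrel{d}{\to}\mathcal N(-d_k^2/2,\,d_k^2),\qquad
d_k^2=d^2+\int(k-h)^\top\Gamma_{\alpha\alpha}(k-h)\,\dd t .
\end{equation}

Now let $k$ be constant, fix $t\in(0,T)$, and put $\bar\phi_t=\E_k[\phi_T\mid\F_t]$. For events $A_n\in\F_t$, let $\tau_n=t$ on $A_n$ and $\tau_n=T$ otherwise. Stability of the level gives
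\[
\E_k[\mathbf 1_{A_n}(\phi_t-\bar\phi_t)]=\E_k\phi_{\tau_n}-\E_k\phi_T\to0 .
\]
Taking $A_n=\{\phi_t>\bar\phi_t\}$ and then its complement shows that $\E_k|\phi_t-\bar\phi_t|\to0$. By the tower property,
\begin{equation}\label{eq:almostmart}
\E_k\big|\E_k[\phi_t\mid\F_s]-\phi_s\big|\to0,\qquad0<s<t\le T .
\end{equation}

Next let $k$ be a step function. The conditional laws on $\F_{t_j}$ given $\F_{t_{j-1}}$ are the same under $\PP_k$ and $\PP_{k_j}$. By \eqref{eq:almostmart}, contiguity and boundedness, $\E_k\phi_{t_j}-\E_k\phi_{t_{j-1}}\to0$ for $j\ge2$. Also $\E_k\phi_{t_1}=\E_{k_1}\phi_{t_1}\to q$. Hence $\E_k\phi_T\to q$. In words, the procedure automatically has level $q$ when the parameter varies in time.

The Neyman--Pearson lemma and \eqref{eq:lr} now give $\limsup\E^\gamma\phi_T\le\Phi(\Phi^{-1}(q)+d_k)$. Letting $k$ approach $h$ uniformly completes the proof. \qed

\subsection*{Proof of Lemma~\ref{lem:iso}}
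We have $\dd|b_t|^2=2(f-u)u\lambda\,\dd t$, which gives \eqref{eq:iso}. It also gives
\[
\int u^2\lambda\,\dd t+\tfrac12|b_T|^2=\int b_t^\top\dd A_t=\int(A_T-A_t)^\top\dd b_t\le2\sup_t|A_t|\int|f-u|\,|x|\,\lambda\,\dd t .
\]
The Cauchy--Schwarz inequality and \eqref{eq:iso} then yield \eqref{eq:energy}.

With $Z_t$ as in the proof of Theorem~\ref{thm:main}, write $\rho-\lambda=\lambda\,(Z_{t-}^\top x_t+r_t)$. By \eqref{eq:indep},
\[
\E[r_t^2\mid\F_t]=e^{|x_t|^2}-1-|x_t|^2\le\eta^4 .
\]
Thus $R=\int(f-u)r\lambda\,\dd t$ satisfies the stated bound, again by \eqref{eq:iso}. Since $b$ is absolutely continuous, $b_0=0$, $Z_T=Z$ and $\dd Z_t=-x\,\dd(N-N')$, pathwise integration by parts gives
\begin{align*}
Z^\top b_T&=\int(f-u)\,Z_{t-}^\top x\,\lambda\,\dd t-\int u\,\dd(N-N')\\
&=\int(f-u)(\rho-\lambda)\,\dd t-R-\int u\,\dd(N-N').
\end{align*}
Rearranging gives \eqref{eq:rep}. \qed

\subsection*{Proof of Theorem~\ref{thm:attain}}
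By A4, the measure $\QQ$ of Theorem~\ref{thm:lin} satisfies $\|\PP-\QQ\|\to0$. We may therefore work under $\QQ$.

(i) Write $U=U_1+(1-C)^{1/2}\zeta$, where $C=(nv)^{-1}\int_0^\tau f^2\rho\,\dd t\le1$. Fix $y\in\mathbb R$ and put $\widetilde f=yf/\sqrt{nv}$. The variable
\[
\exp\Big\{\mathrm iyU_1-\int_0^\tau\big(e^{\mathrm i\widetilde f}-1-\mathrm i\widetilde f\big)\rho\,\dd t\Big\}
\]
is the terminal value of a bounded $(\G_t)$-martingale, so it has mean one. Since $\sup|\widetilde f|\to0$, the integral equals $-y^2C/2+o(1)$ uniformly in $\omega$. Hence
\[
\E_\QQ e^{\mathrm iyU}=\E_\QQ e^{\mathrm iyU_1-y^2(1-C)/2}\to e^{-y^2/2}.
\]

(ii) Running the test at the stopping time $\tau_n$ is the same as running it on the model with $Y$ replaced by $Y\mathbf 1_{[0,\tau_n]}$. Under $\PP_k$, this model satisfies A2 around $\theta_0+k/\sqrt n$ for large $n$, with a smaller ball and with $2M$ in place of $M$. It satisfies A4 by contiguity and because $n^{-1/2}=o(\sigma)$. The bound of Theorem~\ref{thm:lin} is non-asymptotic, so the proof of (i) applies under $\PP_k$.

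(iii) Let $\overline M$ denote deterministic factors of order $n^{o(1)}$. We may restrict attention to the $\F_0^*$-measurable event $|\theta^*-\theta_0|\le\sigma\log n$, whose probability tends to one. On this event, with $\lambda^\circ$ as in \eqref{eq:tangent},
\begin{equation}\label{eq:small}
|\lambda^\circ-\lambda|\le\sigma^2\overline M\lambda,\qquad|\alpha^*-\alpha|\le\sigma\overline M,\qquad|x|\le\sigma M\le1 .
\end{equation}
Theorem~\ref{thm:main}(iii) gives $\E_\QQ[\,|\rho-\lambda^\circ|\mid\F_t^*]\le\lambda^\circ(e^{\sigma^2M^2}-1)^{1/2}$. Stopping when $\int_0^tw\lambda^\circ\,\dd s$ reaches a large multiple of $n$ shows that, for $(\F^*_t)$-predictable $w\ge0$,
\begin{equation}\label{eq:swap}
\int w\lambda\,\dd t=O_P(n)\quad\Longrightarrow\quad\int w\,|\rho-\lambda|\,\dd t=o_P(n).
\end{equation}
By A3, both $n^{-1}\int f^{*2}\lambda\,\dd t$ and $n^{-1}\int f^*\gamma\lambda\,\dd t$ converge in probability to $d^2$. By \eqref{eq:swap}, it follows that $C\to1$ in probability, and that $\int_\tau^Tf^2\rho\,\dd t$ and $\int(f-f^*)^2\rho\,\dd t$ are $o_P(n)$. Theorem~\ref{thm:classical}(iii) then gives
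\begin{equation}\label{eq:U1}
U=\frac1{d\sqrt n}\int f^*(\dd N-\rho\,\dd t)+o_P(1).
\end{equation}

Apply Lemma~\ref{lem:iso} under $\QQ$, with weight $f^*$, intensity $\lambda^\circ$ and noise $\overline Z$. By \eqref{eq:small} and A3,
\[
\sup_t|A_t|\le\sigma(n\varepsilon_n+n\sigma\overline M),\qquad\int|x|^2\lambda^\circ\,\dd t=O_P(n\sigma^2).
\]
Hence \eqref{eq:energy} gives
\[
\int u^2\lambda^\circ\,\dd t+|b_T|^2=n\cdot O_P\big(n\sigma^2\varepsilon_n+n\sigma^3\overline M\big)=o_P(n).
\]
We claim that all terms of \eqref{eq:rep} other than $\int f^*(\dd N-\lambda^\circ\dd t)$ are $o_P(\sqrt n)$.
\begin{itemize}
\item For $\int u\,(\dd N-\lambda^\circ\dd t)$, this follows from Theorem~\ref{thm:classical}(iii).
\item Given $\F$, $\theta^*$ and $\overline Z$, the decoys read from $T$ to $0$ have intensity $\rho$, and $u$ is known. Since $\int u^2\rho\,\dd t=o_P(n)$ by \eqref{eq:swap}, Theorem~\ref{thm:classical}(iii) in reverse time handles $\int u\,(\dd N'-\rho\,\dd t)$.
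\item Given $\F$ and $\theta^*$, the variable $\overline Z^\top b_T$ is centered normal with variance $|b_T|^2=o_P(n)$.
\item The remainder satisfies $\E_\QQ|R|\le n\sigma^2\overline M=o(\sqrt n)$.
\end{itemize}
Finally, $|\int f^*(\lambda^\circ-\lambda)\,\dd t|\le n\sigma^2\overline M=o(\sqrt n)$. Substituting into \eqref{eq:U1} gives
\[
U=\frac1{d\sqrt n}\int f^*\,\dd(N-\Lambda)+o_P(1),
\]
under $\QQ$ and hence under $\PP$. By \eqref{eq:lan} and the martingale central limit theorem, $U$ and $\log(\dd\PP^\gamma/\dd\PP)$ are asymptotically jointly normal with covariance $d$. Le Cam's third lemma shows that $U$ converges in law to $\mathcal N(d,1)$ under $\PP^\gamma$. \qed

\subsection*{The null probabilities in Section~\ref{sec:nonlocal}}
The bounds \eqref{eq:small} use only A2 and A4. Together with Theorem~\ref{thm:main}(iii), they show that $\dist^2(\rho,\lambda^\circ)=O_P(n\sigma^2\overline M)$ and $\int\rho\,\dd t=O_P(n\overline M)$. By A2 and A4, the logarithm of $\lambda^\circ/\lambda_{\that}$ is uniformly $O_P(\sigma\overline M)$. Hence $\Delta=O_P(\sigma\sqrt n\,\overline M)$, and the first rejection event has vanishing probability. So does the second, by Theorem~\ref{thm:classical}(iii) under $\QQ$.

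\section*{Appendix B: Discussion of Assumption A1}

Suppose that, wherever $Y(t)>0$, the function $\theta\mapsto\ell_\theta(t)$ and its derivatives up to order $k=m(p+1)+1$ are continuous and bounded by $K\ge1$ on a fixed neighborhood of $\Theta$. Multiply it by a smooth cutoff equal to one on $\Theta$. Expand the product as $\sum_ja_j(t)\chi_j(\theta)$ in the real trigonometric basis of a cube containing that neighborhood, ordered by frequency. For a constant $C$ depending only on $k$ and the neighborhood,
\[
\sup|\nabla\chi_j|\le Cj^{1/m},\qquad\sum_jj^{2k/m}a_j(t)^2\le(CK)^2 .
\]
Define
\[
\psi^{(j)}(\theta)=CK\,j^{-1-1/m}\chi_j(\theta),\qquad z_t^{(j)}=j^{1+1/m}a_j(t)/(CK),
\]
with $z_t=0$ where $Y(t)=0$. Then $\ell_\theta(t)=\ip{\psi(\theta)}{z_t}$ where $Y(t)>0$, and $\sum_jj^{2p}(z_t^{(j)})^2\le1$. The map $\psi$ is Lipschitz with constant $O(K)$, because $\sum_jj^{-2}<\infty$. Thus A1 holds with $\delta_J=J^{-2p}$ and $B=O(K)$.

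For the Hawkes model of Section~\ref{sec:ex}, take a neighborhood of $\Theta$ with compact closure in $(0,\infty)^3$, and let $\beta>0$ be a lower bound for $\theta_3$ on it. Put
\[
H_j(t)=\sum_{T_i<t}(t-T_i)^je^{-\theta_3(t-T_i)} .
\]
Events with $t-T_i\le2\beta^{-1}\log n$ contribute at most $(2\beta^{-1}\log n)^jH_0(t)$ to this sum. Each older event contributes $O(1/n)$, and there are fewer than $n$ events while $Y(t)>0$. Since all three parameters are bounded away from zero, every derivative of $\lambda_\theta(t)$ of order $j$ is $O(\log^jn)\,\lambda_\theta(t)$. Moreover, $|\ell_\theta(t)|=O(\log n)$. Hence $K=O(\log^kn)$, uniformly in $T$ and in the path.

\end{document}
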